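\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
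\newcommand{\Wc}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dmu}{\frac{\delta}{\delta m}}
\newcommand{\trans}{^{\top}}

\title{A short proof of the viscosity property in\\ mean-field control of non exchangeable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Crescenzo, Fuhrman, Kharroubi and Pham proved that the value function of a mean-field control problem with heterogeneous agents is a viscosity solution of a Bellman equation on a space of collections of probability measures. We give a short and self-contained proof of this theorem. We first write the problem on a single probability space. We then obtain law invariance by delaying the initial time, which frees a Brownian increment for use as a randomization. Both viscosity inequalities follow from one short-time expansion, uniform in the control, so that no chain rule along flows of measures is needed. The argument also shows that the value function is locally H\"older continuous, and it dispenses with the continuity hypothesis on the Hamiltonian made in the original theorem.
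\end{abstract}

\section{Introduction}

Mean-field control describes a large population of cooperating agents through the distribution of their states. For exchangeable agents, dynamic programming leads to a Bellman equation on the Wasserstein space, see \cite{CD}, \cite{PW}, \cite{CGKPR}. Agents placed on a network are usually not exchangeable. Each of them carries a label $u$, and the state of the population is a collection $(\mu^u)_{u\in U}$ of distributions, as in the graphon models of \cite{CH}, \cite{BCW}, \cite{LS}.

De Crescenzo, Fuhrman, Kharroubi and Pham \cite{DFKP} studied a general problem of this kind. The agents follow
\[
\dd X^u_s = b\big(u,X^u_s,\alpha^u_s,(\PP_{X^v_s})_v,(\PP_{\alpha^v_s})_v\big)\,\dd s+\sigma\big(u,X^u_s,\alpha^u_s,(\PP_{X^v_s})_v,(\PP_{\alpha^v_s})_v\big)\,\dd W^u_s ,
\]
with independent Brownian motions $W^u$, and a planner minimizes a cost integrated over the labels. Their main result \cite[Theorem 5.2]{DFKP} is the viscosity property of the value function.\footnote{Statements of \cite{DFKP} are numbered as in the arXiv version of July 2024.} Its proof has four parts. The system is solved by a fixed point on collections of path laws, with a separate argument for measurability in $u$. Law invariance is obtained from measure-preserving maps that approximately match two initial conditions, label by label. A chain rule along flows of laws is derived by time discretization and compactness. Finally, the viscosity inequalities are proved along sequences realizing the semicontinuous envelopes, one of them by an exit time argument that uses a continuity hypothesis on the Hamiltonian.

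\paragraph{Our work and contributions.}
We prove the theorem without this last hypothesis (Theorem \ref{thm:main}) and without using any result of \cite{DFKP}. The proof has three steps.

We first treat the label as a random variable, so that the system becomes one SDE, solved by Picard iteration. This label-state formulation is known. It is due to Lacker and Soret \cite{LS} for graphon games, and is used or discussed for control problems in \cite[Remark 3.9]{dFM}, \cite{MP} and \cite[Section 4.1]{MPW}. It does not reduce the theorem to the exchangeable case, since the coefficients are only measurable in the label and need not be continuous for the Wasserstein distance on $U\times\R^d$. The simplification comes mostly from the next two steps, which also shorten the usual argument for exchangeable agents.

The second step is law invariance. To copy a control from one initial condition to another with the same law, one needs an independent uniform variable, and there may be none at the initial time $t$. Cosso et al.\ \cite{CGKPR} overcome this in the exchangeable case by approximating the initial conditions. We keep them fixed and start at a later time $s$. The increment $W_s-W_t$ then supplies the missing variable, the copy is exact, and we let $s\downarrow t$. Brownian paths have been used in a similar way as a source of randomness by Djete, Possama\"i and Tan \cite{DPT}, to compare strong and weak formulations, and by Rud\`a \cite{Ru}, to prove time invariance. The estimate that lets $s\downarrow t$ also gives the continuity of the value function, so the envelopes disappear.

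The third step replaces the chain rule. A viscosity inequality concerns one point, and only requires a first-order expansion of the test function at that point. We get it by using the definition of the linear derivative once and the classical It\^o formula once. This is the computation performed on each interval of the partition in \cite[Theorem 4.1]{DFKP}; we observe that one interval is enough, because the error is uniform in the control. The theorem then follows by the classical semigroup argument of \cite[Chapter II]{FS}.

The general chain rule and the verification theorem of \cite{DFKP} have their own interest. They are not needed here and we do not reprove them.

\paragraph{Outline.} Section \ref{sec:problem} states the control problem and its label-state form. Section \ref{sec:law} contains law invariance and the dynamic programming principle (DPP). The expansion is proved in Section \ref{sec:exp}, and the viscosity property in Section \ref{sec:bellman}. Appendix \ref{app} checks that the two forms of the problem agree.

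\paragraph{Notations.}
\begin{itemize}
\item The horizon is $T>0$. The space of continuous paths $[s,t]\to\R^k$ is $C^k_{[s,t]}$. For a path $w$, we write $w_{[s,t]}$ for its restriction and $w_{\cdot\wedge t}$ for the path stopped at $t$. For matrices, $P:Q=\mathrm{tr}(PQ\trans)$.
\item $\PP_Y$ is the law of $Y$, and $Y\sim Y'$ means equality in law. For a Polish space $E$ with a base point $0$, $(\Pc_2(E),\Wc_2)$ is the quadratic Wasserstein space.
\item $C$ and $C_R$ are constants that may change from line to line, the latter depending on a radius $R$. They never depend on the control.
\end{itemize}

\section{The controlled system and the optimization problem}\label{sec:problem}

\subsection{Preliminaries}

Labels range over a Polish space $U$ with a finite non-zero Borel measure $\lambda$, and actions over a Polish space $(A,d_A)$. Let $L^2_\lambda(\Pc_2(E))$ be the set of Borel maps $u\mapsto\mu^u\in\Pc_2(E)$, identified when equal $\lambda$-a.e., such that $\|\mu\|:=\bd(\mu,\delta_0)$ is finite, where
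\[
\bd(\mu,\mu')^2=\int_U\Wc_2(\mu^u,\mu'^u)^2\,\lambda(\dd u).
\]
We abbreviate $\Mc=L^2_\lambda(\Pc_2(\R^d))$. We may and do assume that $\lambda(U)=1$. Indeed, if we divide $\lambda$ by $c=\lambda(U)$, and multiply by $c$ the costs and the linear derivatives defined below, neither the value function nor the Bellman equation changes.

Apart from elementary stochastic calculus, we use two textbook results.
\begin{itemize}
\item[(T)] \emph{Transfer} \cite[Theorem 6.10]{Ka}. Let $(Y_1,Y_2)$ be a random element of a product $E_1\times E_2$ of Polish spaces. There is a Borel map $\kappa:E_1\times(0,1)\to E_2$ such that $(Y,\kappa(Y,\vartheta))\sim(Y_1,Y_2)$ whenever $Y\sim Y_1$ and $\vartheta$ is uniform on $(0,1)$ and independent of $Y$.
\item[(S)] \emph{Selection} \cite[Corollary 5.22]{Vi}. For $\mu,\mu'\in\Mc$, a $\Wc_2$-optimal coupling of $\mu^u$ and $\mu'^u$ can be chosen measurably in $u$.
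\end{itemize}

\subsection{The coupled SDEs and the control problem}

We recall the setting of \cite{DFKP}. A complete probability space $(\Omega,\Fc,\PP)$ carries independent pairs $(W^u,Z^u)$, $u\in U$, where $W^u$ is a Brownian motion in $\R^\ell$ and $Z^u$ is uniform on $(0,1)$ and independent of $W^u$. Let $\Fc^u_s$ be generated by $(W^u_{\cdot\wedge s},Z^u)$ and the null sets.

The set $\Ic_t$ of initial conditions at time $t$ consists of the families $(\xi^u)_u$ of $\Fc^u_t$-measurable, square integrable variables in $\R^d$ such that the law of $(W^u_{[0,t]},Z^u,\xi^u)$ is Borel in $u$ and $\int_U\E|\xi^u|^2\lambda(\dd u)<\infty$. The set $\Ac$ of policies consists of the Borel maps $\alpha:U\times[0,T]\times C^\ell_{[0,T]}\times(0,1)\to A$ such that
\[
\int_U\int_0^T\E\big[d_A(\alpha^u_s,0)^2\big]\,\dd s\,\lambda(\dd u)<\infty,\qquad\text{where }\ \alpha^u_s:=\alpha(u,s,W^u_{\cdot\wedge s},Z^u).
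\]
Writing $\PP_{Y^\cdot}=(\PP_{Y^u})_u$, the state equation on $[t,T]$ is
\begin{equation}\label{system}
\dd X^u_s=b(u,X^u_s,\alpha^u_s,\PP_{X^\cdot_s},\PP_{\alpha^\cdot_s})\,\dd s+\sigma(u,X^u_s,\alpha^u_s,\PP_{X^\cdot_s},\PP_{\alpha^\cdot_s})\,\dd W^u_s,\qquad X^u_t=\xi^u .
\end{equation}
Solutions are sought in the class $\Sc_t$ of families $(X^u)_u$ of continuous $(\Fc^u_s)$-adapted processes such that the law of $(X^u,W^u,Z^u)$ is a Borel function of $u$ with values in $\Pc_2$, and $\int_U\E[\sup_s|X^u_s|^2]\lambda(\dd u)<\infty$. Both the equation and uniqueness are understood for $\lambda$-a.e.\ $u$. The planner minimizes over $\alpha\in\Ac$ the cost
\begin{equation}\label{cost}
\int_U\E\Big[\int_t^Tf(u,X^u_s,\alpha^u_s,\PP_{X^\cdot_s},\PP_{\alpha^\cdot_s})\,\dd s+g(u,X^u_T,\PP_{X^\cdot_T})\Big]\lambda(\dd u).
\end{equation}
The following assumption is in force throughout.

\begin{Assumption}\label{ass}
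The functions $b,\sigma,f$ of $(u,x,a,\mu,\nu)\in U\times\R^d\times A\times\Mc\times L^2_\lambda(\Pc_2(A))$, with values in $\R^d$, $\R^{d\times\ell}$, $\R$, and the real function $g$ of $(u,x,\mu)$ are Borel. There are $K\ge0$ and $\gamma\in(0,1]$ such that, with $\Delta$ denoting the increment from $(x,\mu)$ to $(x',\mu')$ at fixed $(u,a,\nu)$,
\begin{enumerate}[(i)]
\item $|b|+|\sigma|\le K(1+|x|+\|\mu\|)$ and $|f|+|g|\le K(1+|x|^2+\|\mu\|^2)$;
\item $|\Delta b|+|\Delta\sigma|\le K\big(|x-x'|+\bd(\mu,\mu')\big)$;
\item $|\Delta f|+|\Delta g|\le K\big(|x-x'|^\gamma(1+|x|+|x'|)^{2-\gamma}+\bd(\mu,\mu')^\gamma(1+\|\mu\|+\|\mu'\|)^{2-\gamma}\big)$.
\end{enumerate}
\end{Assumption}

\begin{Remark}
These are the standing Assumptions 2.1, 2.2 and 3.1 of \cite[Section 5]{DFKP}. The four H\"older exponents allowed there can be replaced by their minimum, because $|x-x'|\le1+|x|+|x'|$ and similarly for measures. In (iii) we have restored the primes on $\mu$, which are missing from the printed Assumption 3.1 but are intended in the remark after it and used in the proofs.
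\end{Remark}

\subsection{The label-state form}

Endow $\bar\Omega=U\times C^\ell_{[0,T]}\times(0,1)$ with the product $\bar\PP$ of $\lambda$, the Wiener measure and the Lebesgue measure. Let $(I,W,Z)$ be the coordinates, and let $\Gc_s$ be generated by $(I,W_{\cdot\wedge s},Z)$ and the null sets. We set
\[
\LL_s=L^2(\bar\Omega,\Gc_s;\R^d),\qquad \Ab=L^2(\bar\Omega,\Gc_T;A),
\]
and write $\|\cdot\|$ for the $L^2$ norm. A $\Gc_s$-measurable variable is always represented by a Borel function of $(I,W_{\cdot\wedge s},Z)$.

A square integrable variable $Y:\bar\Omega\to E$ has sections $Y^u=Y(u,W^u,Z^u)$, defined on $\Omega$, and we put $[Y]=(\PP_{Y^u})_u\in L^2_\lambda(\Pc_2(E))$. By Fubini's theorem, $[Y]$ is the conditional law of $Y$ given $I$. Hence $[Y]=[Y']$ if and only if $(I,Y)\sim(I,Y')$, and
\[
\|[Y]\|=\|Y\|,\qquad \bd([Y],[Y'])\le\|Y-Y'\| .
\]
Applying (T) to the law $\lambda(\dd u)\pi^u(\dd y)$, with $\vartheta=Z$, we see that
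\begin{equation}\label{rep}
\text{every }\pi\in L^2_\lambda(\Pc_2(E))\text{ equals }[Y]\text{ for some Borel function }Y\text{ of }(I,Z).
\end{equation}

We view a policy as the process $\alpha_s=\alpha(I,s,W_{\cdot\wedge s},Z)$. It belongs to $\Ab$ for a.e.\ $s$, and we reset it to $0$ at the other times, which affects no integral. The map $s\mapsto\alpha_s$ into the separable space $\Ab$ is Borel, since its distance to any fixed point is Borel by Fubini's theorem. So $s\mapsto[\alpha_s]$ is Borel too.

For $Y\in\LL_T$ and $\fa\in\Ab$, define
\begin{align*}
B(Y,\fa)&=b(I,Y,\fa,[Y],[\fa]), & \Sigma(Y,\fa)&=\sigma(I,Y,\fa,[Y],[\fa]),\\
F(Y,\fa)&=\bar\E\, f(I,Y,\fa,[Y],[\fa]), & G(Y)&=\bar\E\, g(I,Y,[Y]).
\end{align*}
Assumption \ref{ass} gives the pointwise bounds
\begin{equation}\label{BS}
\begin{aligned}
|B(Y,\fa)|+|\Sigma(Y,\fa)|&\le K(1+|Y|+\|Y\|),\\
|B(Y,\fa)-B(Y',\fa)|+|\Sigma(Y,\fa)-\Sigma(Y',\fa)|&\le K(|Y-Y'|+\|Y-Y'\|).
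\end{aligned}
\end{equation}
With H\"older's inequality it also gives, for $\|Y\|,\|Y'\|\le R$,
\begin{equation}\label{FG}
|F(Y,\fa)|+|G(Y)|\le C_R,\qquad|F(Y,\fa)-F(Y',\fa)|+|G(Y)-G(Y')|\le C_R\|Y-Y'\|^\gamma .
\end{equation}

\begin{Proposition}\label{prop:sde}
For $\xi\in\LL_t$ and $\alpha\in\Ac$, the equation
\begin{equation}\label{sde}
X_s=\xi+\int_t^sB(X_r,\alpha_r)\,\dd r+\int_t^s\Sigma(X_r,\alpha_r)\,\dd W_r,\qquad t\le s\le T,
\end{equation}
has a unique continuous adapted solution $X=X^{t,\xi,\alpha}$ with $\bar\E\sup_s|X_s|^2<\infty$. Moreover, for $\xi'\in\LL_t$,
\begin{equation}\label{est}
\|X_s-\xi\|\le C(1+\|\xi\|)\sqrt{s-t},\qquad\|X_s-X^{t,\xi',\alpha}_s\|\le C\|\xi-\xi'\| .
\end{equation}
\end{Proposition}

\begin{proof}
Let $\Phi(X)$ be the right side of \eqref{sde}. By \eqref{BS} and the inequalities of Cauchy--Schwarz and Doob, $\Phi$ preserves the Banach space of continuous adapted processes with $\bar\E\sup_s|X_s|^2<\infty$, and
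\[
\bar\E\sup_{t\le r\le s}|\Phi(X)_r-\Phi(X')_r|^2\le C\int_t^s\|X_r-X'_r\|^2\,\dd r .
\]
Thus a power of $\Phi$ is a contraction. For the solutions $X,X'$ starting from $\xi,\xi'$, the same inequalities give
\[
\|X_s-\xi\|^2\le C\int_t^s(1+\|X_r\|^2)\,\dd r,\qquad\|X_s-X'_s\|^2\le C\|\xi-\xi'\|^2+C\int_t^s\|X_r-X'_r\|^2\,\dd r,
\]
and \eqref{est} follows from Gronwall's lemma.
\end{proof}

With $X=X^{t,\xi,\alpha}$, we set
\[
J(t,\xi,\alpha)=\int_t^TF(X_s,\alpha_s)\,\dd s+G(X_T),\qquad V(t,\xi)=\inf_{\alpha\in\Ac}J(t,\xi,\alpha).
\]
By \eqref{FG} and \eqref{est}, $|J(t,\xi,\alpha)|\le C_R$ when $\|\xi\|\le R$. Uniqueness in Proposition \ref{prop:sde} gives
\begin{equation}\label{flow}
J(t,\xi,\alpha)=\int_t^sF(X_r,\alpha_r)\,\dd r+J(s,X_s,\alpha),\qquad t\le s\le T.
\end{equation}
The next result, proved in Appendix \ref{app}, shows that $V$ is the value function of \cite{DFKP}.

\begin{Proposition}\label{prop:equiv}
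Up to null sets, the elements of $\Ic_t$ are exactly the families of sections $(\xi^u)_u$ of the elements $\xi\in\LL_t$. For $\alpha\in\Ac$, the sections of $X^{t,\xi,\alpha}$ form the unique solution of \eqref{system} in $\Sc_t$. In particular, the cost \eqref{cost} equals $J(t,\xi,\alpha)$.
\end{Proposition}

\section{Law invariance and dynamic programming}\label{sec:law}

\subsection{Law invariance and continuity}

We start by estimating the effect of a change of initial data, including a delay.

\begin{Lemma}\label{lem:cont}
If $t\le s$, and $\xi\in\LL_t$, $\xi'\in\LL_s$ have norm at most $R$, then
\[
|V(t,\xi)-V(s,\xi')|\le C_R\big(\sqrt{s-t}+\|\xi-\xi'\|\big)^\gamma .
\]
\end{Lemma}

\begin{proof}
Let $\alpha\in\Ac$ and $X=X^{t,\xi,\alpha}$. By \eqref{flow}, \eqref{FG} and \eqref{est},
\[
|J(t,\xi,\alpha)-J(s,\xi',\alpha)|\le C_R(s-t)+C_R\|X_s-\xi'\|^\gamma,
\]
and $\|X_s-\xi'\|\le C_R\sqrt{s-t}+\|\xi-\xi'\|$. These bounds do not depend on $\alpha$.
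\end{proof}

\begin{Theorem}[Law invariance]\label{thm:law}
If $\xi,\xi'\in\LL_t$ and $[\xi]=[\xi']$, then $V(t,\xi)=V(t,\xi')$.
\end{Theorem}

\begin{proof}
This is clear for $t=T$. For $t<T$, it suffices to prove that
\begin{equation}\label{later}
V(s,\xi)\le V(s,\xi')\qquad\text{for every }s\in(t,T),
\end{equation}
since we can then let $s\downarrow t$ by Lemma \ref{lem:cont}, and exchange $\xi$ and $\xi'$.

Fix such an $s$. Apply the standard normal distribution function to the first coordinate of $(W_s-W_t)/\sqrt{s-t}$. This gives a uniform variable $\vartheta$ that is $\Gc_s$-measurable and independent of $(I,\xi)$. As $(I,\xi)\sim(I,\xi')$, (T) provides a Borel function $(\tilde W_{[0,s]},\tilde Z)$ of $(I,\xi,\vartheta)$ with
\[
(I,\xi,\tilde W_{[0,s]},\tilde Z)\sim(I,\xi',W_{[0,s]},Z).
\]
Continue $\tilde W$ by $\tilde W_r=\tilde W_s+W_r-W_s$ for $r\ge s$. These increments are independent of both sides of the last display, so $(I,\xi,\tilde W,\tilde Z)\sim(I,\xi',W,Z)$. Hence the map $\tau=(I,\tilde W,\tilde Z):\bar\Omega\to\bar\Omega$ preserves $\bar\PP$, and $\xi'\circ\tau=\xi$ a.s.

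The map $\tau$ leaves unchanged the label $I$ and the increments of $W$ after $s$. Moreover, for $r\ge s$, the pair $(\tilde W_{\cdot\wedge r},\tilde Z)$ depends only on $(I,W_{\cdot\wedge r},Z)$. Therefore composition with $\tau$ preserves conditional laws, that is $[Y\circ\tau]=[Y]$, and it preserves adaptedness on $[s,T]$. It also commutes with stochastic integration on $[s,T]$: this is evident for elementary integrands, and extends by the It\^o isometry.

Given $\alpha\in\Ac$, define a policy by $\tilde\alpha_r=\alpha_r\circ\tau$ for $r\ge s$ and $\tilde\alpha_r=0$ for $r<s$. By the above, $X^{s,\xi',\alpha}\circ\tau$ solves \eqref{sde} with data $(s,\xi,\tilde\alpha)$. Thus $J(s,\xi,\tilde\alpha)=J(s,\xi',\alpha)$, which proves \eqref{later}.
\end{proof}

By \eqref{rep} and Theorem \ref{thm:law}, the value function $\upsilon:[0,T]\times\Mc\to\R$ is well defined by
\[
\upsilon(t,[\xi])=V(t,\xi),\qquad\xi\in\LL_t .
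\]

\begin{Corollary}\label{cor:holder}
The function $\upsilon$ is bounded on bounded sets, and for $\|\mu\|,\|\mu'\|\le R$,
\[
|\upsilon(t,\mu)-\upsilon(s,\mu')|\le C_R\big(\sqrt{|s-t|}+\bd(\mu,\mu')\big)^\gamma .
\]
\end{Corollary}

\begin{proof}
Boundedness follows from that of $J$. By (S) and \eqref{rep}, there are $\xi,\xi'\in\LL_0$ with $[\xi]=\mu$, $[\xi']=\mu'$ and $\|\xi-\xi'\|=\bd(\mu,\mu')$. Apply Lemma \ref{lem:cont}.
\end{proof}

\subsection{Dynamic programming principle}

\begin{Theorem}\label{thm:dpp}
For $t\le s\le T$ and $\xi\in\LL_t$,
\[
\upsilon(t,[\xi])=\inf_{\alpha\in\Ac}\Big\{\int_t^sF(X^{t,\xi,\alpha}_r,\alpha_r)\,\dd r+\upsilon\big(s,[X^{t,\xi,\alpha}_s]\big)\Big\}.
\]
\end{Theorem}

\begin{proof}
In \eqref{flow}, the integral and $X_s$ depend only on $(\alpha_r)_{r<s}$, while $J(s,\cdot,\alpha)$ depends only on $(\alpha_r)_{r\ge s}$. Pasting two policies at time $s$ gives a policy. We may therefore minimize first over the second piece, which turns $J(s,X_s,\alpha)$ into $V(s,X_s)=\upsilon(s,[X_s])$, and then over the first.
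\end{proof}

\section{A short-time expansion}\label{sec:exp}

\subsection{Test functions}

We use the test functions of \cite[Definitions 4.1 and 4.2]{DFKP}. For $\psi:U\times\R^d\to\R$ and $\mu\in\Mc$, write $\langle\psi,\mu\rangle=\int_U\int_{\R^d}\psi(u,x)\mu^u(\dd x)\lambda(\dd u)$.

\begin{Definition}\label{def:test}
A function $\varphi:[0,T]\times\Mc\to\R$ belongs to $\tilde C^{1,2}$ if the following hold.
\begin{enumerate}[(a)]
\item The derivative $\partial_t\varphi$ exists and is continuous on $[0,T]\times\Mc$.
\item There is a measurable function $\dmu\varphi(t,\mu)(u,x)$, bounded by a multiple of $1+|x|^2$ when $t$ is fixed and $\mu$ stays in a compact set, such that
\[
\varphi(t,\mu')-\varphi(t,\mu)=\int_0^1\Big\langle\dmu\varphi\big(t,\mu+\theta(\mu'-\mu)\big),\,\mu'-\mu\Big\rangle\,\dd\theta .
\]
\item This function is $C^2$ in $x$, with $|\partial_x\dmu\varphi|\le C(1+|x|+\|\mu\|)$ and $|\partial_x^2\dmu\varphi|\le C$.
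\item For each $u$, the functions $\partial_x\dmu\varphi$ and $\partial^2_x\dmu\varphi$ are continuous in $(t,\mu)$, uniformly for $x$ in compact sets.
\end{enumerate}
\end{Definition}

\subsection{The expansion}

Fix $\varphi\in\tilde C^{1,2}$, $t<T$ and $\xi\in\LL_t$, and let $\mu=[\xi]$. For $m\in\Mc$, $Y\in\LL_T$ and $\fa\in\Ab$, put $\psi_m=\dmu\varphi(t,m)$ and
\[
\Gamma(m,Y,\fa)=\bar\E\Big[\partial_x\psi_m(I,Y)\cdot B(Y,\fa)+\tfrac12\,\partial_x^2\psi_m(I,Y):\Sigma\Sigma\trans(Y,\fa)\Big]+F(Y,\fa).
\]
The coefficients have no regularity in the action or in its law. This is harmless, because we only compare values of $\Gamma$ at the same $\fa$.

\begin{Lemma}\label{lem:gamma}
As $\delta\downarrow0$,
\[
\rho(\delta):=\sup\big\{|\Gamma(m,Y,\fa)-\Gamma(\mu,\xi,\fa)|\ :\ \bd(m,\mu)\le\delta,\ \|Y-\xi\|\le\delta,\ \fa\in\Ab\big\}\longrightarrow0 .
\]
\end{Lemma}

\begin{proof}
Let $m_n\to\mu$ in $\Mc$, let $Y_n\to\xi$ in $\LL_T$, and let $\fa_n\in\Ab$ be arbitrary. It is enough to show that $\Gamma(m_n,Y_n,\fa_n)-\Gamma(\mu,\xi,\fa_n)\to0$ along a subsequence. We may thus assume that $Y_n\to\xi$ a.s.\ and that $N=1+\sup_n|Y_n|$ is square integrable. The terms in $F$ are handled by \eqref{FG}.

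Let $p_n,q_n$ be the gradient and Hessian of $\psi_{m_n}(I,\cdot)$ at $Y_n$, and $p,q$ those of $\psi_\mu(I,\cdot)$ at $\xi$. By (c) and (d), $p_n\to p$ and $q_n\to q$ a.s., with $|p_n|\le CN$ and $|q_n|\le C$. By \eqref{BS}, the expressions under $\bar\E$ in $\Gamma(m_n,Y_n,\fa_n)$ and $\Gamma(\mu,\xi,\fa_n)$ differ by at most
\[
CN|p_n-p|+CN^2|q_n-q|+CN\big(|Y_n-\xi|+\|Y_n-\xi\|\big).
\]
This bound does not involve $\fa_n$, tends to $0$ a.s., and is at most $CN^2$. We conclude by dominated convergence.
\end{proof}

For $\alpha\in\Ac$, $X=X^{t,\xi,\alpha}$ and $0<h\le T-t$, set
\[
D_h(\xi,\alpha)=\int_t^{t+h}F(X_s,\alpha_s)\,\dd s+\varphi(t+h,[X_{t+h}])-\varphi(t,\mu).
\]

\begin{Proposition}\label{prop:exp}
As $h\downarrow0$, uniformly in $\alpha\in\Ac$,
\[
D_h(\xi,\alpha)=h\,\partial_t\varphi(t,\mu)+\int_t^{t+h}\Gamma(\mu,\xi,\alpha_s)\,\dd s+o(h).
\]
\end{Proposition}

\begin{proof}
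By \eqref{est}, $\|X_s-\xi\|\le\delta:=C(1+\|\xi\|)\sqrt h$ for $s\in[t,t+h]$. Let $\mu'=[X_{t+h}]$ and $m_\theta=\mu+\theta(\mu'-\mu)$ for $\theta\in[0,1]$. Mixing the diagonal coupling with an optimal one, for each label, shows that $\bd(m_\theta,\mu)\le\bd(\mu',\mu)\le\delta$. By (a), uniformly in $\alpha$,
\begin{equation}\label{time}
\varphi(t+h,\mu')-\varphi(t,\mu')=\int_t^{t+h}\partial_t\varphi(s,\mu')\,\dd s=h\,\partial_t\varphi(t,\mu)+o(h).
\end{equation}

Fix $\theta$ and, for a.e.\ $u$, apply the classical It\^o formula to $s\mapsto\psi_{m_\theta}(u,X^u_s)$. By (c) and Assumption \ref{ass}(i), all the integrands are bounded by $C(1+\sup_s|X^u_s|^2)$. The stochastic integral is therefore centered, by the Burkholder--Davis--Gundy inequality, and we can take expectations and integrate over $u$. We obtain
\[
\langle\psi_{m_\theta},\mu'-\mu\rangle+\int_t^{t+h}F(X_s,\alpha_s)\,\dd s=\int_t^{t+h}\Gamma(m_\theta,X_s,\alpha_s)\,\dd s .
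\]
The right side is within $h\rho(\delta)$ of $\int_t^{t+h}\Gamma(\mu,\xi,\alpha_s)\,\dd s$, and $h\rho(\delta)=o(h)$ by Lemma \ref{lem:gamma}. Integrate over $\theta$, which by (b) turns the first term into $\varphi(t,\mu')-\varphi(t,\mu)$, and add \eqref{time}.
\end{proof}

\section{The Bellman equation}\label{sec:bellman}

\subsection{The equation}

Let $\pi_1,\pi_2$ be the two collections of marginals of $\pi\in L^2_\lambda(\Pc_2(\R^d\times A))$. For $\varphi\in\tilde C^{1,2}$, set
\[
\Hc(t,\pi,\varphi)=\int_U\int_{\R^d\times A}\Big(\partial_x\dmu\varphi(t,\pi_1)(u,x)\cdot b+\frac12\,\partial_x^2\dmu\varphi(t,\pi_1)(u,x):\sigma\sigma\trans+f\Big)\,\pi^u(\dd x,\dd a)\,\lambda(\dd u),
\]
where $b,\sigma,f$ are evaluated at $(u,x,a,\pi_1,\pi_2)$. In the notation of Section \ref{sec:exp},
\begin{equation}\label{GH}
\Gamma(\mu,\xi,\fa)=\Hc\big(t,[(\xi,\fa)],\varphi\big),\qquad\fa\in\Ab .
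\end{equation}
The Bellman equation of \cite{DFKP} reads
\begin{align}
-\partial_tw(t,\mu)-\inf_{\pi:\,\pi_1=\mu}\Hc(t,\pi,w)&=0,\qquad(t,\mu)\in[0,T)\times\Mc,\label{hjb}\\
w(T,\mu)&=\langle g(\cdot,\cdot,\mu),\mu\rangle,\qquad\mu\in\Mc.\label{tc}
\end{align}

\subsection{Viscosity properties}

For $w:[0,T]\times\Mc\to\R$ bounded on bounded sets, let $w^*(t,\mu)$ and $w_*(t,\mu)$ be the upper and lower limits of $w(s,\mu')$ as $(s,\mu')\to(t,\mu)$ with $s<T$.

\begin{Definition}\label{def:visc}
The function $w$ is a viscosity subsolution of \eqref{hjb}--\eqref{tc} if $w^*(T,\mu)\le\langle g(\cdot,\cdot,\mu),\mu\rangle$ for all $\mu$, and
\[
-\partial_t\varphi(t,\mu)-\inf_{\pi:\,\pi_1=\mu}\Hc(t,\pi,\varphi)\le0
\]
whenever $\varphi\in\tilde C^{1,2}$ and $w^*-\varphi$ attains its maximum at a point $(t,\mu)$ with $t<T$. Supersolutions are defined with $w_*$, a minimum, and both inequalities reversed. A viscosity solution is a function with both properties.
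\end{Definition}

\begin{Theorem}\label{thm:main}
Under Assumption \ref{ass}, the value function $\upsilon$ is a viscosity solution of \eqref{hjb}--\eqref{tc}.
\end{Theorem}

\begin{proof}
By Corollary \ref{cor:holder}, $\upsilon^*=\upsilon_*=\upsilon$, and \eqref{tc} holds by the definition of $\upsilon$. Let $\upsilon-\varphi$ have an extremum at $(t,\mu)$ with $t<T$. Adding a constant to $\varphi$, we may assume that $\upsilon(t,\mu)=\varphi(t,\mu)$.

\smallskip\noindent\textbf{1.} \emph{Subsolution property.} Here $\upsilon\le\varphi$. Given $\pi$ with $\pi_1=\mu$, choose by \eqref{rep} a function $(\xi,\fa)$ of $(I,Z)$ with $[(\xi,\fa)]=\pi$, and take the policy $\alpha_s\equiv\fa$. Theorem \ref{thm:dpp}, Proposition \ref{prop:exp} and \eqref{GH} give
\[
0\le D_h(\xi,\alpha)=h\big(\partial_t\varphi(t,\mu)+\Hc(t,\pi,\varphi)\big)+o(h).
\]
Divide by $h$, let $h\downarrow0$, and take the infimum over $\pi$.

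\smallskip\noindent\textbf{2.} \emph{Supersolution property.} Here $\upsilon\ge\varphi$. Fix $\xi\in\LL_t$ with $[\xi]=\mu$. For every $\alpha$ and $s$, the first marginal of $[(\xi,\alpha_s)]$ is $\mu$. Since the remainder in Proposition \ref{prop:exp} is uniform in $\alpha$, the same three results give
\[
0\ge\inf_{\alpha\in\Ac}D_h(\xi,\alpha)\ge h\Big(\partial_t\varphi(t,\mu)+\inf_{\pi:\,\pi_1=\mu}\Hc(t,\pi,\varphi)\Big)+o(h).
\]
Divide by $h$ and let $h\downarrow0$.
\end{proof}

\begin{Remark}
Theorem \ref{thm:main} contains \cite[Theorem 5.2]{DFKP}. Assumption 5.1(i) there is part of Assumption \ref{ass}(i), and Assumption 5.1(ii), the continuity of $(t,\mu)\mapsto\inf_{\pi_1=\mu}\Hc(t,\pi,\varphi)$, has not been used. As printed, \cite[Definition 5.1]{DFKP} also allows a test point with $t=T$, although the equation and the proof given there concern $t<T$. The restriction to $t<T$ is necessary: for $f=g=0$, the function $\varphi=T-t$ violates the subsolution inequality at $t=T$.
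\end{Remark}

\appendix

\section{Proof of Proposition \ref{prop:equiv}}\label{app}

\emph{Step 1: initial conditions.} By Fubini's theorem, the sections of $\xi\in\LL_t$ form an element of $\Ic_t$, once we set $\xi=0$ for the null set of labels with $\E|\xi^u|^2=\infty$. Conversely, let $(\eta^u)_u\in\Ic_t$. Take an orthonormal basis $(e_k)$ of the real $L^2$ space of the law of $(W_{[0,t]},Z)$, and put $c_k(u)=\E[\eta^ue_k(W^u_{[0,t]},Z^u)]$. Each $c_k$ is Borel by the definition of $\Ic_t$, and $\sum_k\int_U|c_k|^2\dd\lambda=\int_U\E|\eta^u|^2\lambda(\dd u)<\infty$. Hence
\[
\xi=\sum_kc_k(I)\,e_k(W_{[0,t]},Z)
\]
converges in $\LL_t$. For a.e.\ $u$, the variables $\xi^u$ and $\eta^u$ are square integrable functions of $(W^u_{[0,t]},Z^u)$ with the same coefficients, so they agree a.s.

\medskip\noindent\emph{Step 2: existence.} Represent $X=X^{t,\xi,\alpha}$ by a Borel map $\bar\Omega\to C^d_{[t,T]}$. At time $t$ and at each later rational time $s$, the variable $X_s$ is a.s.\ a Borel function of $(I,W_{\cdot\wedge s},Z)$. By Fubini's theorem and continuity of the paths, $X^u$ is adapted and $\E\sup_s|X^u_s|^2<\infty$ for all $u$ outside a Borel null set. Setting $X=0$ for the exceptional labels, we get $(X^u)_u\in\Sc_t$.

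For a square integrable progressive process $\phi$ on $\bar\Omega$, we have
\[
\Big(\int_t^\cdot\phi_s\,\dd W_s\Big)^u=\int_t^\cdot\phi^u_s\,\dd W^u_s\qquad\PP\text{-a.s., for a.e. }u .
\]
This is evident for elementary $\phi$. In general, take elementary $\phi^n$ with $\sum_n\bar\E\int_t^T|\phi^n_s-\phi_s|^2\dd s<\infty$. By Doob's inequality and Fubini's theorem, both sides of the identity for $\phi^n$ converge in $L^2(\PP)$, for a.e.\ $u$, to the corresponding sides for $\phi$. Since $[X_s]=\PP_{X^\cdot_s}$ and $[\alpha_s]=\PP_{\alpha^\cdot_s}$, taking sections in \eqref{sde} now gives \eqref{system}.

\medskip\noindent\emph{Step 3: uniqueness.} Let $(\tilde X^u)_u\in\Sc_t$ be any solution. The function $\varepsilon(s)=\bd(\PP_{\tilde X^\cdot_s},[X_s])^2$ is continuous. For a.e.\ $u$, subtracting the two equations with label $u$ and using Gronwall's lemma gives
\[
\Wc_2(\PP_{\tilde X^u_s},\PP_{X^u_s})^2\le\E\sup_{t\le r\le s}|\tilde X^u_r-X^u_r|^2\le C\int_t^s\varepsilon(r)\,\dd r,
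\]
with $C$ independent of $u$. The leftmost term is measurable in $u$, and integrating it yields $\varepsilon(s)\le C\int_t^s\varepsilon(r)\,\dd r$. So $\varepsilon=0$, and the display shows that $\tilde X^u=X^u$ a.s.\ for a.e.\ $u$. The equality of the costs follows from Fubini's theorem. \qed

\end{document}
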